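\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\title{Symmetric differentials and nilpotent Higgs fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\X{\widetilde{X}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

A symmetric differential on a complex manifold $X$ is a holomorphic
section of $S^i\Omega^1_X$, where $i>0$. Esnault raised the question
whether an infinite fundamental group forces a smooth projective variety
to carry a nonzero one. Brunebarbe, Klingler and Totaro showed that it
does whenever the group has an infinite linear quotient
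\cite[Theorem 0.1]{BKT}. We give a simpler proof of their theorem, in its
full generality.

\begin{theorem}
\label{main}
Let $k$ be any field. If the fundamental group of a compact K\"ahler
manifold $X$ has a homomorphism to $GL(n,k)$ with infinite image, then
$H^0(X,S^i\Omega^1_X)\neq 0$ for some $i>0$.
\end{theorem}

The proof never deforms the representation. If $X$ has no symmetric
differentials, then harmonic maps to buildings show that its traces are
integral. This settles positive characteristic, and in characteristic zero
it produces a discrete representation. The Higgs field $\theta$ of that
representation is nilpotent, since each $\tr(\theta^i)$ is a symmetric
differential. By induction on the dimension, $\theta$ can be assumed
injective at some point. Then $\Omega^1_X$ is big, for a reason of linear
algebra: a vector space of nilpotent matrices is tangent to the conjugacy
class of its general element.

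\begin{remark}
(1) The proof in \cite{BKT} goes through variations of Hodge structure.
Arapura's theorem \cite{Arapura} reduces the problem to a rigid
representation, Simpson's theory \cite{Simpson} makes that a factor of a
rational variation of Hodge structure, and $p$-adic harmonic maps make the
variation integral. Bigness of the cotangent bundle of the period image is
then deduced from curvature theorems of Griffiths--Schmid, Peters and Lu,
a second-order computation at a maximum of the holomorphic sectional
curvature, and Segre forms. Positive characteristic is treated separately,
with Procesi's moduli scheme. The later extension to quasi-projective
varieties \cite{BDDM} also relies on rigidity and variations of Hodge
structure.

We use no moduli spaces, rigidity, variations of Hodge structure or period
domains. We keep three analytic theorems on which the original proof
already rests, those of Corlette, Gromov--Schoen and Siu. The one tool
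added is the quotient of Campana and Koll\'ar, a general construction with
compact cycles, which replaces the period map. These four results are
stated where they are needed.

(2) There are other proofs that the base of a generically immersive
variation of Hodge structure has big cotangent bundle. Brunebarbe
\cite{BrunCrelle, BrunCY} follows the method of Viehweg and Zuo: he
iterates the Higgs field on a big Hodge line bundle and uses weak
positivity for the dual of its kernel. Brunebarbe--Cadorel \cite{BC} and
Rapion \cite{Rapion} use the sectional curvature lemma of \cite{BKT}.

The work closest to section \ref{higgs} is that of Cadorel and Deng
\cite{CD} on nilpotent harmonic bundles. Our curvature formula is standard
and is essentially the one they use. Its commutator term also appears in
\cite{Rapion}. Theorem \ref{big} can be obtained by combining the curvature
estimate of \cite{CD} with the metric criterion of \cite{BC}, and hence
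from that same lemma of \cite{BKT}. What we have not found in the
literature is its direct proof by conjugacy classes, and the deduction of
Theorem \ref{main} from it without rigidity.

(3) Two ideas are taken from \cite{BKT}: to obtain discreteness from
$p$-adic harmonic maps, and to apply Siu's theorem on a projective bundle.
The use of the fibers of a harmonic map to factor a discrete representation
goes back to Mok \cite{Mok}. The argument of section \ref{local} is due to
Katzarkov \cite{Katzarkov} and Zuo \cite{Zuo}; see also Klingler
\cite{Klingler}. We include it for completeness. The algebra in section
\ref{any} comes from Tits \cite{Tits} and Bass \cite{Bass}.
\end{remark}

Convention: All manifolds are connected. A property holds at a very general
point if it holds outside countably many proper closed analytic subsets.

\section{Nilpotent Higgs fields}
\label{higgs}

\begin{theorem}
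\label{big}
Let $(E,\theta)$ be a nilpotent harmonic bundle on a compact complex
manifold $X$ of positive dimension. If $\theta_x:T_xX\to\End(E_x)$ is
injective for some $x\in X$, then $\Omega^1_X$ is big. In particular, $X$
has a nonzero symmetric differential.
\end{theorem}

A {\it harmonic bundle} is a holomorphic hermitian vector bundle $E$, with
Chern connection $\nabla$, together with a holomorphic bundle map
$\theta:TX\to\End(E)$, the {\it Higgs field}, such that the values of
$\theta$ at each point commute and $\nabla+\theta+\theta^*$ is flat. It is
{\it nilpotent} if every $\theta(v)$ is nilpotent. We give $\End(E)$ the
metric $\langle a,b\rangle=\tr(ab^*)$.

Let $P\to X$ be the bundle of lines in $TX$, so that
$H^0(P,O(i))=H^0(X,S^i\Omega^1_X)$. To say that $\Omega^1_X$ is big means
that $O(1)$ is big on $P$. We use Siu's theorem \cite{Siu}: {\it a
hermitian holomorphic line bundle on a compact complex manifold is big if
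its curvature is semipositive everywhere and positive at one point.}

\begin{proof}
We denote a bundle and its pullbacks by the same letter. The Higgs field
gives a map $O(-1)\to\End(E)$ over $P$. This map is nonzero on a dense open
set $P_0$ containing the fiber $P_x$. By resolution of indeterminacy, there
is a smooth modification $Z\to P$, an isomorphism over $P_0$, on which the
map factors through a line subbundle $L\subset\End(E)$. Then $L^*$ is a
subsheaf of $O(1)$, and it is enough to check Siu's condition for $L^*$.

Let $s$ be a holomorphic frame of $L$ near a point $z\in Z$. The curvature
form of $L^*$ is $\sqrt{-1}\,\partial\bar\partial\log|s|^2$. Take
$\xi\in T_zZ$, with image $w$ in $TX$, and put $a=s(z)$ and $b=\theta(w)$.
Then $[b,a]=0$ over $P_0$, hence everywhere by continuity. By flatness, the
curvature of $E$ on $(w,\bar w)$ is $-[b,b^*]$. Since $\ad(b^*)$ is the
adjoint of $\ad(b)$,
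$$\langle [[b,b^*],a],a\rangle=|[b^*,a]|^2-|[b,a]|^2=|[b^*,a]|^2.$$
The curvature formula for a subbundle therefore reads
\begin{equation}
\label{curv}
|a|^2\,(\partial\bar\partial\log|s|^2)(\xi,\bar\xi)
=|[b^*,a]|^2+|(\nabla_\xi s)^\perp|^2,
\end{equation}
where $\perp$ denotes the component orthogonal to $a$. So $L^*$ is
semipositive.

By Lemma \ref{linear} below, there is a nonzero $v\in T_xX$ such that
$[\theta(w)^*,\theta(v)]\neq 0$ for all nonzero $w\in T_xX$. Take
$z=[v]\in P_x$, and suppose that \eqref{curv} vanishes on $\xi$. The first
term shows that $w=0$. So $\xi$ is tangent to a curve $t\mapsto[v+tv']$ in
$P_x$. Along this curve $\nabla$ is the ordinary derivative, and we can
take $s=\theta(v+tv')$. The second term now shows that $\theta(v')$ is a
multiple of $\theta(v)$. As $\theta_x$ is injective, $\xi=0$. Thus $L^*$ is
positive at $z$.
\end{proof}

\begin{lemma}
\label{linear}
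Every linear space $A$ of nilpotent complex matrices contains an element
$a$ such that $[b^*,a]\neq 0$ for all nonzero $b\in A$.
\end{lemma}

\begin{proof}
Choose $a$ in the dense open subset of $A$ on which the rank of each power
$a^j$ is maximal. These ranks determine the Jordan form, so a neighborhood
of $a$ in $A$ lies in the conjugacy class of $a$. The tangent space to that
class at $a$ consists of the commutators $[c,a]$. Hence each $b\in A$ has
the form $[c,a]$, and
\[
|b|^2=\tr([c,a]\,b^*)=\tr(c\,[a,b^*]).\qedhere
\]
\end{proof}

\section{Discrete representations}

\begin{theorem}
\label{discrete}
Let $X$ be a compact K\"ahler manifold and $\rho:\pi_1X\to GL(N,\C)$ a
semisimple representation whose image $\Gamma$ is infinite, discrete and
torsion-free. Then $X$ has a nonzero symmetric differential.
\end{theorem}

We need Corlette's theorem \cite{Corlette}, \cite[section 1]{Simpson}:
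{\it on a compact K\"ahler manifold, every semisimple complex
representation of the fundamental group is the monodromy of
$\nabla+\theta+\theta^*$ for some harmonic bundle.} We also need the
$\Gamma$-reduction of Campana \cite{Campana}, which for projective
varieties is Koll\'ar's Shafarevich map \cite{Kollar}. The following form
is in \cite[Corollaire 2.2 and Lemme 2.7]{CCE}. That the target can be
chosen K\"ahler follows from \cite{Varouchas}.

\begin{theorem}[Campana, Koll\'ar]
\label{quotient}
Let $X$ be a compact K\"ahler manifold and $\rho$ a surjection from
$\pi_1X$ to a torsion-free group. There is a dominant meromorphic map
$g:X\dashrightarrow Y$ to a compact K\"ahler manifold such that $\rho$
factors through $g_*:\pi_1X\to\pi_1Y$, and $g$ is constant on every compact
complex submanifold $V$ through a very general point with
$\rho(\pi_1V)=1$.
\end{theorem}

\begin{proof} (Theorem \ref{discrete})
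We use induction on $d=\dim X$, which is positive because $\Gamma\neq 1$.
Let $(E,\theta)$ be a harmonic bundle with monodromy $\rho$. Each function
$v\mapsto\tr(\theta(v)^i)$ with $i>0$ is a symmetric differential. We can
assume that they all vanish, so that $\theta$ is nilpotent. Let $r$ be the
maximal rank of the maps $\theta_x:T_xX\to\End(E_x)$. If $r=d$, then
Theorem \ref{big} applies. So suppose that $r<d$.

The group $\Gamma$ acts properly and freely on the contractible space $H$
of positive definite hermitian forms on $\C^N$. Written in a flat frame,
the metric of $E$ is a smooth map $f:X\to\Gamma\backslash H$ which induces
$\rho$ on fundamental groups. Its derivative along the real vector
$v+\bar v$ is the self-adjoint operator $-2(\theta(v)+\theta(v)^*)$. A
nilpotent skew-adjoint operator is zero, and so
$$\ker df=\ker\theta$$
at every point, under the identification of $v+\bar v$ with $v$. In
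particular, the maximal rank of $df$ is $2r$.

Choose a point $x_0$ where this rank is attained, and a smooth map $p$ from
a neighborhood of $f(x_0)$ to $\R^{2r}$ such that $p\circ f$ is a
submersion near $x_0$. By Sard's theorem, for almost all $x$ near $x_0$,
the value $p(f(x))$ is regular for $p\circ f$ on its whole domain. Fix such
an $x$ which is also very general. Then $df$ has rank $2r$ at every point
of the fiber of $f$ through $x$, hence on a neighborhood of that fiber. So
the component $V$ of the fiber through $x$ is a compact submanifold with
tangent spaces $\ker\theta$. It is therefore a complex submanifold, of
dimension $d-r>0$. Also $\rho(\pi_1V)=1$, because $f$ is constant on $V$.

The map $g:X\dashrightarrow Y$ of Theorem \ref{quotient} contracts $V$, and
so $\dim Y<d$. Since $\pi_1Y$ has a representation with the same image
$\Gamma$, the induction hypothesis gives a nonzero symmetric differential
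on $Y$. Its pullback by $g$ is nonzero, and it extends over the
indeterminacy locus by Hartogs's theorem.
\end{proof}

\section{Representations over local fields}
\label{local}

\begin{theorem}
\label{bounded}
Let $X$ be a compact K\"ahler manifold with no nonzero symmetric
differential, and let $K$ be a nonarchimedean local field. If
$\rho:\pi_1X\to GL(n,K)$ is irreducible, then $|\tr\rho(\gamma)|\leq 1$ for
all $\gamma\in\pi_1X$.
\end{theorem}

The Bruhat--Tits building $\Delta$ of $PGL(n,K)$ is the space of
ultrametric norms on $K^n$ up to scaling. A basis of $K^n$ determines an
apartment, consisting of the norms $\max_j e^{u_j}|x_j|$, with real
coordinates $u_1,\ldots,u_n$ of sum zero. The group $GL(n,K)$ permutes
these charts, and on an overlap two charts differ by a permutation of the
coordinates and a translation. The stabilizer of a point at infinity of
$\Delta$ preserves a nonzero proper subspace of $K^n$.

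We use the theorem of Gromov and Schoen \cite[Theorem 6.4 and section
7]{GS}, with the existence statement in the form given by Korevaar and
Schoen \cite[section 2]{KS}. {\it Let $X$ be compact K\"ahler, and let
$\pi_1X\to PGL(n,K)$ be a homomorphism which fixes no point at infinity of
$\Delta$. Then there are an equivariant Lipschitz map $u:\X\to\Delta$ from
the universal cover, and a closed set $S\subset X$ of Hausdorff codimension
at least $2$, such that near each point not lying over $S$, the map $u$
takes values in one apartment and its coordinates $u_j$ are pluriharmonic.}

\begin{proof}
Since $\rho$ is irreducible, such a map $u$ exists. Locally on $X-S$, the
holomorphic $1$-forms $\partial u_1,\ldots,\partial u_n$ are well defined
up to order. So $\sum_j(\partial u_j)^i$ is a symmetric differential on
$X-S$ for each $i>0$. It is bounded, because $u$ is Lipschitz. A bounded
holomorphic function extends across a closed set of Hausdorff codimension
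at least $2$ \cite[Lemma 3]{Shiffman}. Hence all these power sums extend to
$X$, and so they vanish. It follows that every $\partial u_j$ is zero. As
the $u_j$ are real and the preimage of $X-S$ in $\X$ is connected and
dense, $u$ is constant.

Thus $\pi_1X$ preserves a norm up to scaling. The scale factors form a
homomorphism $\pi_1X\to\R_{>0}$. It is trivial, because
$H^0(X,\Omega^1_X)=0$ implies $H^1(X,\R)=0$. So each $\rho(\gamma)$ is an
isometry. Its eigenvalues have absolute value $1$, and its trace has
absolute value at most $1$.
\end{proof}

\section{Representations over any field}
\label{any}

The {\it prime ring} of a field is the image of $\Z$ in it. The next lemma
is a variant of \cite[Lemma 4.1]{Tits}.

\begin{lemma}
\label{place}
Let $F$ be a finitely generated field. If $t\in F$ is not integral over the
prime ring, then $F$ embeds in a nonarchimedean local field in such a way
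that $|t|>1$.
\end{lemma}

\begin{proof}
Let $F_0$ be the prime field. We first embed $F_0(t)$ in a nonarchimedean
local field $K_0$ with $|t|>1$. If $t$ is algebraic over $F_0$, then
$F_0=\Q$, and we complete $\Q(t)$ at a prime where $t$ has a pole.
Otherwise, we send $t$ to a transcendental element of absolute value
greater than $1$ in $\Q_2$ or $\F_p((T))$, according to the characteristic.
Being uncountable, $K_0$ has infinite transcendence degree over $F_0(t)$.
So the embedding extends to a purely transcendental extension of $F_0(t)$
over which $F$ is finite, and then to an embedding of $F$ in a finite
extension of $K_0$.
\end{proof}

\begin{proof} (Theorem \ref{main})
Suppose that $X$ has no nonzero symmetric differential. The same is then
true of every finite \'etale cover, since the product of the local branches
of a nonzero symmetric differential on the cover is a nonzero symmetric
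differential on $X$. In particular these covers have no holomorphic
$1$-forms, and so every subgroup of finite index in $\pi_1X$ has finite
abelianization.

Let $\rho:\pi_1X\to GL(n,k)$ have infinite image $\Gamma$, where we can
take $k$ algebraically closed. Some composition factor of $\rho$ has
infinite image. Otherwise a subgroup of finite index in $\Gamma$ would be
unipotent, hence nilpotent, and a finitely generated nilpotent group with
finite abelianization is finite. So we can assume that $\rho$ is
irreducible. By Burnside's theorem, $\Gamma$ then contains a basis
$\gamma_1,\ldots,\gamma_{n^2}$ of the matrix algebra $M_n(k)$.

The group $\Gamma$ is finitely generated, so it lies in $GL(n,F)$ for a
finitely generated field $F\subset k$. It spans $M_n(F)$, and hence is
irreducible over every extension of $F$. By Lemma \ref{place} and Theorem
\ref{bounded}, the traces of all elements of $\Gamma$ belong to the
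integral closure $R$ of the prime ring in $F$. As $F$ is finitely
generated, $R$ is a finite field or the ring of integers of a number field.
Let $\Lambda\subset M_n(F)$ be the ring of integer linear combinations of
elements of $\Gamma$. The trace form is nondegenerate, so the additive map
$$\Lambda\to R^{n^2},\qquad a\mapsto(\tr(a\gamma_j))_j$$
is injective. In positive characteristic, this shows that $\Gamma$ is
finite, a contradiction.

In characteristic zero, it shows that $\Lambda\cong\Z^N$ for some $N$, and
left multiplication embeds $\Gamma$ in $GL(N,\Z)$. The algebra
$\Lambda\otimes\Q$ is semisimple, because a nilpotent ideal in it would
span a nilpotent ideal of $M_n(k)$. Therefore $\Gamma$ acts semisimply on
$\Lambda\otimes\C=\C^N$. The elements of $\Gamma$ congruent to the identity
modulo $3$ form a normal subgroup of finite index. This subgroup is
infinite and discrete, it is torsion-free by Minkowski's lemma, and it acts
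semisimply by Clifford's theorem. By Theorem \ref{discrete}, the
corresponding finite \'etale cover of $X$ has a nonzero symmetric
differential, which is again a contradiction.
\end{proof}

\end{document}
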